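\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\kts}{\mathcal{KT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\title{K\"ahlerian Twistor Spinors and Non-Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the compact K\"ahler spin manifolds carrying K\"ahlerian twistor spinors, with no hypothesis on the scalar curvature or on the fundamental group. Besides the products found by M.~Pilca in the case of constant scalar curvature, exactly one further family occurs. It consists of $\mathrm U(k)$-invariant metrics built from solutions of an equation of Monge--Amp\`ere type. For spinors in $\Sigma_rM$, it contains compact simply connected manifolds of non-constant scalar curvature in every complex dimension $m\geq 2r+3$. For simply connected manifolds, Pilca's curvature hypothesis is superfluous precisely when $m\leq4$.

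\vspace{0.1cm}

keywords: K\"ahlerian twistor spinor, scalar curvature, Killing potential, tractor connection.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The aim of this paper is to remove the assumption of constant scalar curvature from the description of compact K\"ahler manifolds with K\"ahlerian twistor spinors.

Let $(M,g,J)$ be a K\"ahler spin manifold of complex dimension $m$ and scalar curvature $S$. Its spinor bundle is the sum of the eigenbundles $\Sigma_0M,\dots,\Sigma_mM$ of the K\"ahler form, and its Dirac operator is the sum of two parts $D^\pm$ which raise and lower the degree. A section $\varphi$ of $\Sigma_rM$ is a {\it K\"ahlerian twistor spinor} if
\[
\nabla_{X^+}\varphi=-\frac{1}{2(m-r+1)}X^+\cdot D^-\varphi,\qquad
\nabla_{X^-}\varphi=-\frac{1}{2(r+1)}X^-\cdot D^+\varphi
\]
for all vectors $X$, where $X^\pm=\frac12(X\mp iJX)$. It is called {\it anti-holomorphic} if $D^-\varphi=0$, {\it holomorphic} if $D^+\varphi=0$, and {\it special} in either case. We write $\kts(r)$ for the space of solutions. The real or quaternionic structure $\mathfrak j$ exchanges $\kts(r)$ and $\kts(m-r)$, and $\kts(m)$ is simply the space of holomorphic sections of $K^{1/2}$. The range of interest is therefore $0<r\leq\frac m2$.

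These spinors first appeared in the work of K.-D.~Kirchberg \cite{kirch}, O.~Hijazi \cite{hij} and P.~Gauduchon \cite{pg} on the lowest eigenvalue of the Dirac operator. The limiting manifolds for that eigenvalue were classified by A.~Moroianu \cite{am1,am2}. In odd complex dimension they are the spaces $\CP^{4j+1}$ and the twistor spaces of positive quaternionic K\"ahler manifolds. We call them {\it limiting manifolds} for short.

M.~Pilca \cite[Theorem 5.15]{pilca} proved that a compact simply connected manifold {\it of constant scalar curvature} with a non-parallel element of $\kts(r)$ is the product of a Ricci-flat manifold and a limiting manifold of dimension $2r+1$. She also showed that $S$ has to be constant if the spinor is special and the metric is weakly Bochner flat, and all the examples in \cite{pilca} have parallel Ricci tensor. Later work has dealt with bilinear forms \cite{ertem}, with imaginary K\"ahlerian Killing spinors, which live on non-compact Einstein manifolds \cite{gs}, and with CR analogues \cite{leitner,hl}. To our knowledge the compact case with variable $S$ has remained open.

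A new family appears in this case. A {\it model of weight $\nu$} is, up to a normalization and a condition that is automatic in the compact case, a complete K\"ahler manifold $Y$ with a Killing potential $t\geq0$ which vanishes along a hypersurface and satisfies
\[
\rho=-\nu\,\ddb\log t ,
\]
where $\rho$ is the Ricci form (see Definition~\ref{defmodel}). Replacing the coordinate normal to the hypersurface by a vector in $\C^k$ gives a K\"ahler manifold $Y_k$ of dimension $\dim Y+k-1$. Our main result is the following (see Theorem~\ref{main}).

\begin{Theorem}
Let $M$ be a compact connected K\"ahler spin manifold with a non-parallel K\"ahlerian twistor spinor in $\Sigma_rM$, where $0<r\leq\frac m2$. Then $r<\frac m2$, all elements of $\kts(r)$ are anti-holomorphic, and the universal cover of $M$ is
\begin{itemize}
\item[(A)] the product of a Ricci-flat manifold and a limiting manifold of dimension $2r+1$, or
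\item[(B)] a manifold $Y_k$, where $r+1\leq k\leq 2r+1$ and $Y$ is a model of weight $2r+3-k$.
\end{itemize}
Conversely, every simply connected manifold of type {\rm(A)} or {\rm(B)} carries such spinors.
\end{Theorem}

The second result tells when type (B) contains new compact manifolds (see Theorems~\ref{examples} and~\ref{low}).

\begin{Theorem}
Let $r\geq1$, and consider compact simply connected K\"ahler spin manifolds of complex dimension $m>2r$ with a non-parallel element of $\kts(r)$.
\begin{enumerate}
\item For every $m\geq 2r+3$ there is one with non-constant scalar curvature. It is not even biholomorphic to a manifold of type {\rm(A)}.
\item For $m=2r+2$ there is none.
\item For $m=2r+1$, each is a limiting manifold or is biholomorphic to $\CP^m$. For $m=3$, each is a limiting manifold.
\end{enumerate}
\end{Theorem}

Hence Pilca's theorem holds without its curvature hypothesis for $m\leq4$, and fails without it for every $m\geq5$. We also prove a local statement: if $r\neq\frac m2$ and $M$ is not Ricci-flat, then every element of $\kts(r)$ is special (Theorem~\ref{special}).

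Two limitations should be stated. The models are characterized by their equation, and we do not list all of its solutions. In (3), for $r\geq2$, we prove that the metric on $\CP^{2r+1}$ is the Fubini--Study metric only when $\dim\kts(r)\geq\binom{2r}{r+1}$. This is the only case in which we leave open, for simply connected manifolds, whether $S$ must be constant. Preprints of 2026, among them \cite{oai,hlw}, announce that positive quaternionic K\"ahler manifolds are symmetric. This would make (A) more explicit, but we do not use it.

Several tools are borrowed. The formulas of Lemma~\ref{prolong} are essentially those of \cite[\S\S3--4]{pilca}. The connection of \S\ref{secconn} is adapted from the CR tractor connection \cite{gg}, and its parallel subbundles are used in the spirit of \cite{cgh}. The manifolds $Y_k$ and the examples are instances of Calabi's ansatz \cite{calabi} and of its extension in \cite{acgt}. The vanishing of a logarithmic term, which governs \S\ref{secex}, resembles the obstruction flatness of circle bundles studied in \cite{exx}.

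In \S\ref{secprel} we fix notation. The local theorem is proved in \S\ref{secspecial}. In \S\ref{secconn} we attach Killing potentials to a twistor spinor. Their critical points are used in \S\ref{secmiddle} to exclude $r=\frac m2$, and in \S\ref{secgeom} to obtain the geometric description. The examples and the dimensions $2r+1$ and $2r+2$ are treated in \S\ref{secex}.

\section{Preliminaries: Spinors and Killing Potentials}\label{secprel}

\subsection{Spinors as Twisted Forms}

Manifolds are connected and dimensions are complex. Let $\{e_a\}$ be a local unitary frame of $T^{1,0}M$ with dual frame $\{e^a\}$. We also write $e^a$ for the exterior product with $e^a$, and $\iota_a$ for the contraction with $e_a$. Repeated indices are summed, and indices on functions denote covariant derivatives. Hermitian products are linear in the first argument. The K\"ahler form is $\omega$, and we put
\[
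\Delta f=f_{a\bar a},\quad |\partial f|^2=f_af_{\bar a},\quad P_{ab}=\mathrm{Ric}(e_a,\bar e_b),\quad s=P_{aa}=\tfrac12S,\quad P_*=P_{ab}e^a\iota_b .
\]
By the Bianchi identity, $\nabla_cP_{ab}$ is symmetric in $a,c$. Throughout,
\[
0<r<m,\qquad p=r+1,\qquad q=m-r+1 .
\]

A spin structure is a square root $L$ of $K^{-1}$, and the conjugate of $\Sigma_rM$ is $\Lambda^{r,0}\otimes L$ \cite{hitchin}. Clifford multiplication by $X^+$ and by $X^-$ becomes, up to constants, exterior product and contraction. A K\"ahlerian twistor spinor is thus a section $\alpha$ of $\Lambda^{r,0}\otimes L$ such that
\begin{equation}\label{tw}
\nabla_a\alpha=\iota_a\beta,\qquad \nabla_{\bar a}\alpha=e^a\gamma
\end{equation}
for some $L$-valued forms $\beta,\gamma$ of degrees $r+1$ and $r-1$. The spinor is anti-holomorphic if $\gamma=0$ and holomorphic if $\beta=0$. The map $\mathfrak j$ exchanges these two conditions.

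The curvature of $\Lambda^{*,0}\otimes L$ has type $(1,1)$ and is given by
\[
\RR_{ab}:=[\nabla_a,\nabla_{\bar b}]=\tfrac12P_{ab}-R_{a\bar bc\bar d}\,e^c\iota_d .
\]
The symmetries of $R$ imply
\begin{equation}\label{contr}
e^a\RR_{ab}=\tfrac12P_{ab}e^a,\qquad \iota_b\RR_{ab}=-\tfrac12P_{ab}\iota_b,\qquad \RR_{aa}=\tfrac12s-P_* .
\end{equation}
In particular, a non-zero parallel section forces $P=0$.

\subsection{Killing Potentials}\label{seckill}

A real function $t$ with $t_{ab}=0$ is a {\it Killing potential}. The vector field $\xi=t_{\bar a}e_a$ is then holomorphic, and its imaginary part is Killing. The eigenvalues of $(t_{a\bar b})$ at a critical point are called its {\it weights}. We use the following standard facts \cite{frankel,atiyah,cs}.

A non-constant Killing potential is a Morse--Bott function. Its critical manifolds are totally geodesic complex submanifolds, and at each critical point some weight is non-zero. Suppose that $M$ is compact. Then the local minima form a single critical manifold $N$, and so do the local maxima. The {\it basin} of $N$, i.e.\ the set of points that flow down to $N$, is open, and its complement has real codimension at least $2$. If all non-zero weights along $N$ equal $1$, then $\xi$ generates a $\C^*$-action, and the basin is canonically and equivariantly biholomorphic to the normal bundle of $N$. The same holds at the maximum if the non-zero weights there equal $-1$.

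\begin{Lemma}\label{weights}
Let $t$ be a non-constant Killing potential on a compact manifold, whose non-zero weights along the minimum $N$ equal $1$. At a critical point $x$ of the lowest critical level above $N$, all weights are integers $\geq-1$.
\end{Lemma}

\begin{proof}
The weights are those of a circle action, hence integers. Suppose that one of them is $-j\leq-2$. The component through $x$ of the fixed set of $\mathbb Z_j\subset S^1$ is a compact invariant complex submanifold on which $t$ takes values below $t(x)$. The minimum of $t$ on it is a zero of $\xi$, so it lies on $N$. But near $N$ the fixed set of $\mathbb Z_j$ is $N$ itself. The component is therefore $N$, which does not contain $x$.
\end{proof}

\section{Special K\"ahlerian Twistor Spinors}\label{secspecial}

Let $\alpha$ solve \eqref{tw}, and put $u=e^a\nabla_a\gamma$ and $v=\iota_a\nabla_{\bar a}\beta$.

\begin{Lemma}\label{prolong}
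We have $\nabla_a\beta=0$, $\nabla_{\bar a}\gamma=0$, and
\begin{gather}
\RR_{ab}\alpha=e^b\nabla_a\gamma-\iota_a\nabla_{\bar b}\beta,\label{f1}\\
p\nabla_{\bar b}\beta=-\tfrac12P_{ab}e^a\alpha-e^bu,\qquad q\nabla_a\gamma=-\tfrac12P_{ab}\iota_b\alpha-\iota_av,\label{f2}\\
u=\frac{(p-1)s-(2p-1)P_*}{2(m+1)}\,\alpha,\qquad v=\frac{(2q-1)P_*-qs}{2(m+1)}\,\alpha,\label{f3}\\
\nabla_av=-\tfrac12P_{ab}\iota_b\beta,\qquad \nabla_{\bar a}u=-\tfrac12P_{ba}e^b\gamma.\label{f4}
\end{gather}
\end{Lemma}

\begin{proof}
Since $[\nabla_a,\nabla_b]\alpha=0$, the tensor $\nabla_a\beta_{bc\dots}$ is symmetric in $a,b$. It is skew in $b,c$, so it vanishes. The dual argument gives $\nabla_{\bar a}\gamma=0$. Equation \eqref{f1} follows from \eqref{tw}. Applying $e^a$, respectively $\iota_b$, to it and using \eqref{contr} gives \eqref{f2}. One more contraction gives
\[
pv+(q-1)u=-\tfrac12(s-P_*)\alpha,\qquad (p-1)v+qu=-\tfrac12P_*\alpha,
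\]
and this system has the solution \eqref{f3}. Finally $\nabla_av=\iota_b\RR_{ab}\beta$ and $\nabla_{\bar a}u=-e^b\RR_{ba}\gamma$, which gives \eqref{f4}.
\end{proof}

From \eqref{f3} we get
\begin{equation}\label{lich}
(2p-1)v+(2q-1)u=-\tfrac12s\alpha .
\end{equation}
On a compact manifold, pairing with $\alpha$ and integrating by parts yields
\begin{equation}\label{integral}
\int_Ms|\alpha|^2=2p(2p-1)\|\beta\|^2+2q(2q-1)\|\gamma\|^2 .
\end{equation}
So if $\alpha$ is not parallel, then $s$ is positive somewhere.

The next proposition replaces the eigenvalue estimates used in \cite{pilca}.

\begin{Proposition}\label{eigen}
If $r\neq\frac m2$, then $\alpha$ is an eigenvector of $P_*$ wherever it is non-zero.
\end{Proposition}

\begin{proof}
Work at a point, in a frame in which $P$ is diagonal with eigenvalues $\rho_a$. On $r$-forms, let $E_{ab}=e^a\iota_b$, so that $E_{ab}^*=E_{ba}$, and let $T=\la\cdot,\alpha\ra\alpha$. By \eqref{f1} and \eqref{f2}, without summation,
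\[
\RR_{ab}\alpha=-\Big(\frac{\rho_a}{2q}+\frac{\rho_b}{2p}\Big)E_{ba}\alpha-E_{ba}\Big(\frac up+\frac vq\Big)+\delta_{ab}\Big(\frac{\rho_a}{2p}\alpha+\frac up\Big).
\]
By \eqref{f3}, $\frac up+\frac vq$ is the sum of $\kappa P_*\alpha$ and a real multiple of $\alpha$, where $\kappa=\frac{q-p}{2pq(m+1)}\neq0$.

We compute $\sum\RR_{ab}TE_{ab}$ in two ways, modulo self-adjoint operators. The operator $R_{a\bar bc\bar d}E_{cd}TE_{ab}$ is self-adjoint by the symmetries of $R$, and so is each $E_{ba}TE_{ab}$. Hence
\[
\frac12TP_*\equiv-\kappa\sum E_{ba}P_*TE_{ab}+\frac1{2p}TP_*-\frac{r(2p-1)}{2p(m+1)}P_*T .
\]
For $Z=[P_*,T]$, the skew-adjoint part of this relation reads
\[
\kappa\sum E_{ba}ZE_{ab}=\Big(\frac12-\frac1{2p}-\frac{r(2p-1)}{2p(m+1)}\Big)Z=\kappa\,rq\,Z .
\]
Since $\sum E_{ba}E_{ab}=rq$, this says that $\sum[E_{ba},[E_{ab},Z]]=0$. Pairing with $Z$ gives $[E_{ab},Z]=0$ for all $a,b$. By Schur's lemma $Z$ is scalar. It has trace zero, so $Z=0$.
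\end{proof}

\begin{Theorem}\label{special}
Let $M$ be a K\"ahler spin manifold which is not Ricci-flat, and let $0<r<m$ with $r\neq\frac m2$. Then every K\"ahlerian twistor spinor in $\Sigma_rM$ is special. Completeness is not assumed.
\end{Theorem}

\begin{proof}
Suppose that neither $\beta$ nor $\gamma$ vanishes identically. As $\bar\beta$ and $\gamma$ are holomorphic sections, $\alpha$, $\beta$ and $\gamma$ are all non-zero on a dense open set. We work on this set. By Proposition~\ref{eigen} and \eqref{f3}, $u=f\alpha$ and $v=f'\alpha$ for real functions $f,f'$. With $G_{ab}=\frac12P_{ab}+f'\delta_{ab}$, equations \eqref{f4} and \eqref{f2} become
\[
G_{ab}\iota_b\beta=-f'_a\alpha,\qquad q\nabla_a\gamma=-G_{ab}\iota_b\alpha .
\]
Suppose that $df'\neq0$ on some open set. There $\alpha=\iota_X\beta$ for a vector field $X$, so that
\[
G_{ab}\iota_b\alpha=-\iota_XG_{ab}\iota_b\beta=f'_a\,\iota_X\alpha=0 .
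\]
Thus $\gamma$ is parallel on this set. Then $P=0$, and $f'=0$ by \eqref{f3}, a contradiction. So $f'$ is locally constant. Applying $\mathfrak j$ shows the same for $f$.

The definitions of $u$ and $v$ give $0=e^a\nabla_au=pf\beta$ and $0=\iota_a\nabla_{\bar a}v=qf'\gamma$. Hence $u=v=0$. By \eqref{lich} and \eqref{f4}, $s=0$ and $P_{ab}\iota_b\beta=0$. Now \eqref{f2} shows that $|\beta|$ is locally constant, and \eqref{contr} gives $\RR_{aa}\beta=0$. Therefore
\[
0=\Delta|\beta|^2=|\nabla\beta|^2+\la\RR_{aa}\beta,\beta\ra=|\nabla\beta|^2 .
\]
So $\beta$ is parallel and $M$ is Ricci-flat, contrary to the hypothesis.
\end{proof}

\section{The Tractor Connection and Its Curvature}\label{secconn}

\subsection{The Connection}

Put
\[
F=\frac{P}{2p},\qquad \lambda=\frac{s}{2p(2p-1)},\qquad B_{ab}=F_{ab}-\lambda\delta_{ab}.
\]
Then $F$ is the curvature of $L^{1/p}$, and $\tr F=(2p-1)\lambda$. Consider
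\[
\TT=(\C\epsilon^+\oplus\Lambda^{1,0}\oplus\C\epsilon^-)\otimes L^{1/p},
\]
with elements $w=\sigma\epsilon^++\mu_ae^a+\tau\epsilon^-=(\sigma,\mu,\tau)$. The root $L^{1/p}$ exists only locally, but it is unique up to $p$-th roots of unity. So subbundles of $\TT$ make sense globally, as do $\mathrm{End}\,\TT$, $\Lambda^p\TT$ and $\TT^*\otimes L^{1/p}$. With $\psi_a(w)=B_{ab}\mu_b-\lambda_a\sigma$, define
\begin{align*}
\hat\nabla_aw&=(\nabla_a\sigma-\mu_a,\ \nabla_a\mu,\ \nabla_a\tau-\psi_a(w)),\\
\hat\nabla_{\bar a}w&=(\nabla_{\bar a}\sigma,\ \nabla_{\bar a}\mu+\sigma F_{ba}e^b+\tau e^a,\ \nabla_{\bar a}\tau).
\end{align*}
Direct differentiation shows that $\hat\nabla$ preserves the Hermitian form of signature $(m+1,1)$
\[
h(w,w)=|\mu|^2+\lambda|\sigma|^2+\sigma\bar\tau+\tau\bar\sigma .
\]

\begin{Lemma}\label{parallel}
Let $\alpha$ solve \eqref{tw}, and suppose that $\gamma=0$ or $m=2r$. With $\eta=u/p$, the section
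\[
\Phi=\epsilon^+\wedge\alpha+\beta+\epsilon^-\wedge\eta-\epsilon^+\wedge\epsilon^-\wedge\gamma
\]
of $\Lambda^p\TT$ is parallel.
\end{Lemma}

\begin{proof}
Written out, $\hat\nabla\Phi=0$ consists of \eqref{tw}, of $\nabla_a\beta=0$ and $\nabla_{\bar a}\gamma=0$, and of
\begin{align*}
\nabla_{\bar a}\beta&=-F_{ba}e^b\alpha-e^a\eta,&\nabla_a\gamma&=\iota_a\eta-B_{ab}\iota_b\alpha,\\
\nabla_{\bar a}\eta&=-F_{ba}e^b\gamma,&\nabla_a\eta&=B_{ab}\iota_b\beta-\lambda_a\alpha .
\end{align*}
In both cases $q\gamma=p\gamma$, and \eqref{lich} gives $v=-p(\eta+\lambda\alpha)$. The four equations are then \eqref{f2} and \eqref{f4}.
\end{proof}

\subsection{The Curvature}

The symmetry of $\nabla_cF_{ab}$ gives $[\hat\nabla_a,\hat\nabla_c]=0$, so the curvature has type $(1,1)$. For $\hat R_{ab}=[\hat\nabla_a,\hat\nabla_{\bar b}]$ we have $\hat R_{ab}^*=\hat R_{ba}$, and the definition of $\hat\nabla$ gives
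\begin{equation}\label{curv}
\begin{split}
\sigma(\hat R_{ab}w)&=-\delta_{ab}\tau,\\
\mu_c(\hat R_{ab}w)&=F_{ab}\mu_c+F_{cb}\mu_a-R_{a\bar bc\bar d}\mu_d+(\nabla_aF_{cb})\sigma+\delta_{cb}\psi_a(w).
\end{split}
\end{equation}
Apart from its last term, the second expression is symmetric in $a,c$. The self-adjoint endomorphism $A=\frac1m\hat R_{aa}$ satisfies
\begin{equation}\label{A}
\sigma(Aw)=-\tau(w),\qquad \mu_c(Aw)=-\frac{2r}{m}\psi_c(w).
\end{equation}

\subsection{Parallel Subbundles}

Let $W\subset\TT$ be a parallel subbundle of rank $k\geq1$. We regard $\sigma,\mu_a,\tau,\psi_a$ as sections of $V=W^*\otimes L^{1/p}$. By the definition of $\hat\nabla$,
\begin{equation}\label{system}
\begin{aligned}
\nabla_a\sigma&=\mu_a,&\nabla_b\mu_a&=0,&\nabla_a\tau&=\psi_a,\\
\nabla_{\bar a}\sigma&=0,&\nabla_{\bar b}\mu_a&=-F_{ab}\sigma-\delta_{ab}\tau,&\nabla_{\bar a}\tau&=0 .
\end{aligned}
\end{equation}
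The holomorphic section $\sigma$ does not vanish identically, since otherwise $\mu$ and $\tau$ would vanish too.

We call $W$ {\it admissible} if $h$ is positive definite on it and either $m=2r$ or $\tau|_W=0$. If $\tau|_W=0$, then $\psi|_W=0$ by \eqref{system}, and $A|_W=0$ by \eqref{A}. Let $A$ act on $V$ by transposition. For every admissible $W$ we then have
\begin{equation}\label{adm}
\tau=-A\sigma,\qquad \psi_a=-A\mu_a .
\end{equation}
Moreover, $\hat R^0_{ab}=\hat R_{ab}-\delta_{ab}A$ satisfies, for $w\in W$,
\begin{equation}\label{sym}
\sigma(\hat R^0_{ab}w)=0,\qquad \mu_c(\hat R^0_{ab}w)=\mu_a(\hat R^0_{cb}w).
\end{equation}
The bundle $V$ inherits a Hermitian metric, and the formula for $h$ says that for all $\theta\in V$
\begin{equation}\label{id}
\theta=\la\theta,\mu_a\ra\mu_a+\lambda\la\theta,\sigma\ra\sigma+\la\theta,\tau\ra\sigma+\la\theta,\sigma\ra\tau .
\end{equation}

\begin{Lemma}\label{pot}
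Let $W$ be admissible. Put $t=|\sigma|^2$, $\zeta=\la A\sigma,\sigma\ra$ and $N=\{t=0\}$.
\begin{enumerate}
\item The functions $t$ and $\zeta$ are Killing potentials, with $t_a=\la\mu_a,\sigma\ra$, $\zeta_a=\la A\mu_a,\sigma\ra$ and
\[
t_{a\bar b}=\la\mu_a,\mu_b\ra-tF_{ab}+\zeta\delta_{ab},\qquad
\zeta_{a\bar b}=\la A\mu_a,\mu_b\ra-\zeta F_{ab}+|A\sigma|^2\delta_{ab}.
\]
\item We have $t_{\bar a}\mu_a=(1-\lambda t+\zeta)\sigma+tA\sigma$. Hence $t_{\bar a}\zeta_a$ is real, and
\[
|\partial t|^2=t-\lambda t^2+2t\zeta,\qquad \Delta t=k-2p+2p\frac{|\partial t|^2}{t}-2p\zeta .
\]
\item If $N$ is not empty, it has codimension $k$, and the non-zero weights of $t$ along $N$ equal $1$.
\item At a critical point of $t$ with $t>0$ we have $A\sigma=c\sigma$, where $c=\zeta/t$. The space $U=\{X\in T^{1,0}M:\mu_X=0\}$ has dimension $m-k+1$ and is invariant under the Hessian of $t$. The weights on $U$ have the sum
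\[
k-2p-t\big((2p-k)c+\tr_WA\big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), differentiate $t=\la\sigma,\sigma\ra$ and $\zeta=-\la\tau,\sigma\ra$ using \eqref{system} and \eqref{adm}. Note that $\zeta_a=-\la\mu_a,\tau\ra$, so $\zeta_{ab}=0$.

The first formula of (2) is \eqref{id} for $\theta=\sigma$. Pairing it with $A\sigma$ and with $\sigma$ gives the next two claims. The trace of \eqref{id} is $k=\la\mu_a,\mu_a\ra+\lambda t-2\zeta$, so (1) gives $\Delta t=k-2p\lambda t+(m+2)\zeta$. Now use that $(m+2)\zeta=2p\zeta$ in both admissible cases, and eliminate $\lambda$.

On $N$, \eqref{id} shows that $t_{a\bar b}=\la\mu_a,\mu_b\ra$ is an orthogonal projection of rank $k$. This proves (3).

At a point as in (4), all $\mu_a$ are orthogonal to $\sigma$, and (2) gives $A\sigma=c\sigma$ and $\lambda t=1+2\zeta$. By \eqref{id} we can choose the frame so that $\mu_1,\dots,\mu_{k-1}$ is an orthonormal basis of $\sigma^\perp$ with $A\mu_j=a_j\mu_j$, while $\mu_a=0$ for $a\geq k$. Pairing $\psi_a=-A\mu_a$ with $\mu_j$ gives $B_{aj}=-a_j\delta_{aj}$ for $j<k$ and all $a$. Hence $t_{a\bar j}=(a_j-c)t\,\delta_{aj}$. It remains to subtract these $k-1$ weights from $\Delta t=k-2p-2pct$.
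\end{proof}

\section{The Middle Dimension}\label{secmiddle}

In this section $M$ is compact and $m=2r$, so that $2p=m+2$. The connection on $\det\TT$ is that of $K\otimes L^{(m+2)/p}$, which is flat. Hence $\tr A=0$.

\begin{Lemma}\label{negative}
If $W\neq0$ is a parallel subbundle on which $h$ is positive definite, then $\tr_WA$ is a negative constant.
\end{Lemma}

\begin{proof}
At a point where $t>0$, the map $\mu$ is an isometry from $W_0=\ker\sigma$ onto a subspace of $\Lambda^{1,0}$. By \eqref{sym}, $\hat R^0_{ab}$ maps $W$ into $W_0$. Choose the frame and a basis $\{w_j\}$ of $W_0$ with $\mu(w_j)=e^j$. By \eqref{sym} and its adjoint, $h(\hat R^0_{ab}w_j,w_l)$ vanishes unless $a,b<k$, and it has the symmetries of a K\"ahler curvature tensor. Its two traces therefore agree, and $\hat R^0_{aa}=0$ gives $\tr_W\hat R^0_{ab}=0$. The closed form $\tr_W\hat R$ is thus a constant multiple of $(\tr_WA)\,\omega$. As $m\geq2$, the function $\tr_WA$ is constant.

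Let $c$ be the supremum of the bounded function $\zeta/t$ on $M\setminus N$. The Killing potential $f=ct-\zeta$ is non-negative and vanishes on $N$. Its zero set $M'$ is not contained in $N$. This is clear if $N$ is empty. Otherwise $M'=N$ would imply $f\geq\varepsilon t$ for some $\varepsilon>0$, because both functions are Morse--Bott, and this contradicts the choice of $c$.

So $M'$ is a connected totally geodesic complex submanifold on which $t$ is somewhere positive. Since $t_{\bar a}f_a$ is real, $\xi$ is tangent to $M'$. Let $x$ be a critical point of $t|_{M'}$ at the lowest positive critical level. It is also a critical point of $t$ on $M$. The weights of $t$ on $T_xM'$ are at least $-1$. Indeed, if $N$ is empty then $x$ is a minimum of $t|_{M'}$, and otherwise Lemma~\ref{weights} applies to $M'$.

At $x$ we have $A\sigma=c\sigma$, so Lemma~\ref{pot}(1) gives $f_{a\bar b}=\la(c-A)\mu_a,\mu_b\ra$. This form is non-negative and its kernel is $T_xM'$. Hence $A\leq c$ on $W_x$, and $U\subset T_xM'$. The sum in Lemma~\ref{pot}(4) is therefore at least $-(m-k+1)=k-2p+1$, so that
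\[
(2p-k)c+\tr_WA<0 .
\]
Since $k<2p$ and $kc\geq\tr_WA$, it follows that $\tr_WA<0$.
\end{proof}

\begin{Theorem}\label{middle}
On a compact K\"ahler spin manifold of dimension $m=2r$, every K\"ahlerian twistor spinor in $\Sigma_rM$ is parallel.
\end{Theorem}

\begin{proof}
Let $\alpha\neq0$ and let $\Phi$ be as in Lemma~\ref{parallel}. Define a parallel self-adjoint endomorphism $C$ of $\TT$ by $\tr(CH)=h(H\cdot\Phi,\Phi)$, for all $H\in\mathrm{End}\,\TT$ acting as derivations. The curvature annihilates $\Phi$, so $\tr(CA)=0$.

Let $\Phi_w$ be the contraction of $\Phi$ with $h(\cdot,w)$. Then $h(Cw,w)=h(\Phi_w,\Phi_w)$. If $w$ is null, this is non-negative, because $\Phi_w\in\Lambda^rw^\perp$ and $h\geq0$ on $w^\perp$. For $w=\epsilon^-$ it equals $|\alpha|^2$, so $C$ is not scalar.

By Finsler's lemma there is a smallest real number $b$ for which the form $h((C-b)\cdot,\cdot)$ is non-negative. We recall the argument. If $h(w,w)<0<h(w',w')$, then evaluation at the two null points of the line $w+\mathbb Rw'$ gives
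\[
\frac{h(Cw,w)}{h(w,w)}\leq\frac{h(Cw',w')}{h(w',w')},
\]
and $b$ is the supremum of the left side. By the minimality of $b$, the form $h$ is not positive definite on the parallel subbundle $\TT_0=\ker(C-b)$, and $\TT_0\neq0$.

Suppose that $\TT_0$ contains a vector with $h<0$. Then $\TT_0^\perp\neq0$ is positive definite, and it is the sum of parallel eigenbundles $W_j$ of $C$ with eigenvalues $b_j>b$. Lemma~\ref{negative} gives the contradiction
\[
0=\tr((C-b)A)=\sum_j(b_j-b)\tr_{W_j}A<0 .
\]

Hence $\ell=\TT_0\cap\TT_0^\perp$ is a parallel null line bundle. It lies in the image of $C-b$, so $|(C-b)w|^2:=h((C-b)w,w)$ defines a parallel positive metric on it. Apply \eqref{system} to $\ell$. By \eqref{curv}, the curvature of $\ell$ is $\hat R_{ab}=c\,\delta_{ab}$, where $\tau=-c\sigma$. The function $c$ is real because the connection is metric, and constant because the curvature is closed. Thus $t=|\sigma|^2$ is a non-zero Killing potential with
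\[
t_{a\bar b}=\la\mu_a,\mu_b\ra-tF_{ab}+ct\delta_{ab},\qquad |\mu|^2+\lambda t-2ct=0 .
\]
The second equation says that $\ell$ is null. At a zero of $t$ we would have $\mu=0$, so the Hessian of $t$ would vanish, which is impossible. Hence $t>0$ and $|\mu|^2=|\partial t|^2/t$. Taking the trace gives
\[
\Delta t=(m+2)\big(|\partial t|^2/t-ct\big).
\]
The maximum and the minimum of $t$ show that $c=0$, and integration then shows that $t$ is constant. So $\mu=0$ and $\lambda=0$. By \eqref{integral}, $\alpha$ is parallel.
\end{proof}

\section{The Geometric Description}\label{secgeom}

\subsection{Models and the Manifolds $Y_k$}\label{secmodel}

\begin{Definition}\label{defmodel}
Let $\nu\geq2$ be an integer. A {\it model of weight $\nu$} is a complete K\"ahler manifold $Y$ with a Killing potential $t\geq0$ such that:
\begin{itemize}
\item[(i)] the set $N=\{t=0\}$ is a connected hypersurface along which the non-zero weight of $t$ is $1$, and $\xi$ generates a $\C^*$-action for which the basin of $N$ is dense;
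\item[(ii)] the Ricci form is $-\nu\,\ddb\log t$ on $Y\setminus N$.
\end{itemize}
\end{Definition}

The condition on $\xi$ is automatic if $Y$ is compact. Condition (ii) is a scalar equation: it says that $t^{-\nu}\omega^{\dim Y}$ is locally the squared modulus of a holomorphic volume form.

Assume only (i), and identify the basin of $N$ with the normal line bundle $\NN$. Over a ball in $N$ with coordinates $x$, let $z$ be a fibre coordinate. The metric has an invariant potential $G(x,|z|^2)$ with $G$ smooth, and $t=|z|^2G'$. Here $G'>0$ is the derivative in the last variable.

For $k\geq1$, let $Y_k$ be the union of the vector bundle $\NN\otimes\C^k$ and of the fibre bundle
\[
(\C^k\setminus0)\times_{\C^*}(Y\setminus N)=S^{2k-1}\times_{S^1}(Y\setminus N)\longrightarrow\CP^{k-1},
\]
glued along $(\C^k\setminus0)\times_{\C^*}(\NN\setminus N)=(\NN\otimes\C^k)\setminus N$. On the fibre bundle we take the metric $g_Y+t\,g_{FS}$. The horizontal spaces are given by the Hopf connection, and $g_{FS}$ has the potential $\log|z|^2$.

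On $\NN\otimes\C^k$ this metric has the potential $G(x,|z|^2)$, now with $z\in\C^k$. This is seen by writing $G$ as a function of $x$ and $\log|z|^2$. The metric is therefore K\"ahler and extends smoothly across $N$. It is invariant under $\mathrm U(k)$, and in these coordinates
\begin{equation}\label{det}
\det g_{Y_k}=(G')^{k-1}\det g_Y .
\end{equation}
If $Y$ is compact, so is $Y_k$.

The pull-backs of $\NN$ and of the hyperplane bundle of $\CP^{k-1}$ glue to a line bundle $\OO(1)$ on $Y_k$, with tautological holomorphic sections $\sigma_1,\dots,\sigma_k$. We give it the metric for which $\sum|\sigma_i|^2=t$, that is, $|\sigma_i|^2=G'|z_i|^2$.

\begin{Lemma}\label{ricci}
Condition {\rm(ii)} holds if and only if the Ricci form of $Y_k$ is $\nu+k-1$ times the curvature form of $\OO(1)$.
\end{Lemma}

\begin{proof}
It suffices to check this on the dense basins. By \eqref{det}, both conditions say that $\log\det g_Y-\nu\log G'$ is pluriharmonic, for $z\in\C$ and for $z\in\C^k$ respectively. A smooth function of $(x,|z|^2)$ is pluriharmonic if and only if it is a pluriharmonic function of $x$ alone.
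\end{proof}

\begin{Proposition}\label{converse}
Let $Y$ be a model of weight $\nu$, and let $\nu+k=2r+3$ with $k\geq r+1$. The universal cover of $Y_k$ is spin, with $L=\OO(r+1)$. For $I=\{i_0<\dots<i_r\}$, the forms
\begin{equation}\label{alphaI}
\alpha_I=\sum_{j=0}^r(-1)^j\sigma_{i_j}\,\nabla\sigma_{i_0}\wedge\dots\wedge\widehat{\nabla\sigma_{i_j}}\wedge\dots\wedge\nabla\sigma_{i_r}
\end{equation}
are $\binom k{r+1}$ linearly independent, non-parallel, anti-holomorphic K\"ahlerian twistor spinors. The scalar curvature is
\begin{equation}\label{scal}
S=4(r+1)(2r+1)\,\frac{t-|\partial t|^2}{t^2}.
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma~\ref{ricci}, $K\otimes\OO(2p)$ is flat, hence trivial on the universal cover. The function $|\sigma_i|^2=z_i\,\partial G/\partial z_i$ is a Killing potential for the rotation of $z_i$. So $0=(|\sigma_i|^2)_{ab}=\la\nabla_a\nabla_b\sigma_i,\sigma_i\ra$, and $\nabla_a\nabla_b\sigma_i=0$. It follows that
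\[
\nabla_a\alpha_I=\iota_a(\nabla\sigma_{i_0}\wedge\dots\wedge\nabla\sigma_{i_r}).
\]
The connection form cancels in \eqref{alphaI}, so $\nabla_{\bar a}\alpha_I=0$. Along $N$ the forms $\nabla\sigma_i$ are orthonormal. Hence the $\alpha_I$ are independent and not parallel.

Put $w_i=(\sigma_i,\nabla\sigma_i,0)$. By Lemma~\ref{parallel}, $w_{i_0}\wedge\dots\wedge w_{i_r}$ is parallel, so the $w_i$ span a parallel subbundle $W$ with $\tau|_W=0$. Then $\psi(w_i)=0$, and each $w_i$ is parallel. The $w_i$ are orthonormal along $N$, hence everywhere. Now \eqref{scal} is Lemma~\ref{pot}(2) with $\zeta=0$.
\end{proof}

\subsection{The Main Theorem}

We need one result from the Einstein case \cite[Theorem 5.9]{pilca}, which rests on \cite{am1}. A compact K\"ahler--Einstein spin manifold has non-parallel elements of $\kts(r)$, with $0<r<\frac m2$, if and only if it is a limiting manifold and $m=2r+1$.

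\begin{Theorem}\label{main}
Let $M$ be a compact K\"ahler spin manifold with a non-parallel K\"ahlerian twistor spinor in $\Sigma_rM$, where $0<r\leq\frac m2$. Then $m\geq2r+1$, and every element of $\kts(r)$ is anti-holomorphic. The universal cover $\tilde M$ is holomorphically isometric to a manifold of one of the following types.
\begin{itemize}
\item[(A)] A product $M_1\times M_2$, where $M_1$ is Ricci-flat (possibly a point) and $M_2$ is a limiting manifold of dimension $2r+1$.
\item[(B)] A manifold $Y_k$, where $r+1\leq k\leq2r+1$ and $Y$ is a model of weight $\nu=2r+3-k$. The elements of $\kts(r)$ lift to constant linear combinations of the $\alpha_I$. If $M$ is simply connected, then $Y$ is compact and $\dim\kts(r)=\binom k{r+1}$.
\end{itemize}
Conversely, every simply connected manifold of type {\rm(A)} or {\rm(B)} carries non-parallel anti-holomorphic K\"ahlerian twistor spinors in $\Sigma_r$.
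\end{Theorem}

\begin{proof}
For the converse, use Proposition~\ref{converse} in case (B). In case (A), multiply a spinor on $M_2$ by a parallel section of $K_{M_1}^{-1/2}$.

By Theorem~\ref{middle}, $r\neq\frac m2$. By \eqref{integral}, $M$ is not Ricci-flat, so by Theorem~\ref{special} all elements of $\kts(r)$ are special. We now let $r$ be any degree, $0<r<m$, in which \eqref{tw} has a non-parallel solution with $\gamma=0$. We shall show that $2r+1\leq m$ and that (A) or (B) holds. This suffices, because $\mathfrak j$ turns a solution with $\beta=0$ in degree less than $\frac m2$ into one with $\gamma=0$ in degree greater than $\frac m2$.

For $\gamma=0$ we have $\Phi=\epsilon^+\wedge\alpha+\beta$. Let $W$ be the smallest subbundle of $\TT$ such that all these $\Phi$ are sections of $\Lambda^pW$. It is parallel, of rank $k\geq p$, and $\tau|_W=0$. By \eqref{integral}, $\lambda>0$ at some point. There $h$ is positive definite on $W$, so it is positive definite everywhere. Thus $W$ is admissible, with $A=0$ and $\zeta=0$. We distinguish two cases.

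\smallskip

\textbf{I.} Suppose that $t$ is constant. Lemma~\ref{pot} gives $k=2p$, $\lambda t=1$ and $\la\mu_a,\sigma\ra=0$. It also gives $F=\lambda\Pi$, where $\Pi_{ab}=\la\mu_a,\mu_b\ra$ is an orthogonal projection of rank $k-1=2r+1$. In particular $2r+1\leq m$. By \eqref{system},
\[
\nabla_c\Pi_{ab}=-F_{cb}\la\mu_a,\sigma\ra=0 .
\]
By de Rham's theorem, $\tilde M=M_1\times M_2$, where $M_1$ is Ricci-flat and $M_2$ is K\"ahler--Einstein of dimension $2r+1$ with positive scalar curvature, hence compact. Since $\psi=0$, we have $B_{ab}\mu_b=0$ on $W$, so $\alpha$ and $\beta$ are forms along $M_2$. On a slice $\{x\}\times M_2$ where $\beta\not\equiv0$, the form $\alpha$ is a non-parallel K\"ahlerian twistor spinor. Hence $M_2$ is a limiting manifold, and (A) holds.

\smallskip

\textbf{II.} Suppose that $t$ is not constant. At critical points with $t>0$ we have $\Delta t=k-2p$. At the maximum $\Delta t<0$, so $k<2p$. At the minimum $\Delta t>0$, so the minimum is $0$ and $N$ is not empty. Lemmas~\ref{weights} and~\ref{pot}(4) give $k-2p\geq-(m-k+1)$, which is $2r+1\leq m$.

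{\it The bundle $W$ is flat.} On $W$ we have $\hat R=\hat R^0$. By \eqref{sym} and Lemma~\ref{pot}(2), for $w\in W$,
\[
\mu_c(t_{\bar a}\hat R_{ab}w)=t_{\bar a}\mu_a(\hat R_{cb}w)=(1-\lambda t)\,\sigma(\hat R_{cb}w)=0 .
\]
The components $\sigma$ and $\tau$ vanish too. So the curvature of $W$ is annihilated by $\xi$, and by adjunction also by $\bar\xi$. For $X$ tangent to $N$ we have $\mu_X=\nabla_X\sigma=0$, and \eqref{sym} shows in the same way that $W|_N$ is flat. On the basin of $N$, identified with the normal bundle, $\xi+\bar\xi$ is the Euler field. In a frame of $W$ which is parallel along the rays, the connection is therefore pulled back from $N$. So $W$ is flat on the dense basin, hence everywhere.

{\it The action of $\mathrm U(k)$.} We pass to $\tilde M$ and keep the notation. The $\C^*$-action lifts, since it has fixed points. The preimage of $N$ is connected and has a dense basin, since the complement of the basin has real codimension at least $2$.

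As $W$ is flat, $V=\OO(1)\otimes\C^k$ for a Hermitian line bundle $\OO(1)$ with curvature $F$. Write $\sigma=(\sigma_1,\dots,\sigma_k)$ and $f_{ij}=\la\sigma_i,\sigma_j\ra$. By \eqref{system} and \eqref{id},
\[
\nabla_a\nabla_b\sigma_i=0,\qquad \la\nabla\sigma_i,\nabla\sigma_j\ra=\delta_{ij}-\lambda f_{ij}.
\]
Hence the real linear combinations of the real and imaginary parts of the $f_{ij}$ are Killing potentials, and
\[
(f_{ij})_{\bar a}(f_{ln})_a-(f_{ij})_a(f_{ln})_{\bar a}=\delta_{lj}f_{in}-\delta_{in}f_{lj}.
\]
We obtain an action of $\mathfrak u(k)$ by holomorphic Killing fields which vanish on $N$. On the normal bundle of $N$, which $\nabla\sigma$ identifies with $\OO(1)|_N\otimes\C^k$, it is the standard representation. Since $\tilde M$ is complete and an isometry is determined by its $1$-jet at a point, the action integrates to $\mathrm U(k)$. The centre is the circle generated by $t=\sum f_{ii}$.

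{\it The model.} Let $Y=\{\sigma_2=\dots=\sigma_k=0\}$. It is the zero set of the Killing potential $\sum_{i\geq2}f_{ii}$. So it is a complete totally geodesic complex submanifold, and $\mathrm U(k-1)$ fixes it pointwise. The holomorphic map $[\sigma]:\tilde M\setminus N\to\CP^{k-1}$ is $\mathrm U(k)$-equivariant with fibre $Y\setminus N$. Therefore
\[
\tilde M\setminus N=S^{2k-1}\times_{S^1}(Y\setminus N).
\]
The basin of $N$ is equivariantly $\NN\otimes\C^k$, where $\NN=\OO(1)|_N$. On it $[\sigma]=[z]$, by $\C^*$-invariance. It meets $Y$ in the dense subset $\NN$. So $(Y,t)$ satisfies (i), and we have a diffeomorphism $\tilde M\cong Y_k$ which is holomorphic on the basin.

On the basin, the $\mathrm U(k)$-invariant metric has local potentials of the form $G(x,|z|^2)$. It is thus the metric of $Y_k$, and by density the diffeomorphism is a holomorphic isometry. The bundle $\OO(1)$ and the sections $\sigma_i$ are those of \S\ref{secmodel}. Since $P=2pF$, Lemma~\ref{ricci} gives (ii) with $\nu=2p-k+1$.

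Finally, the parallel sections of $\Lambda^pW$ are the constant combinations of wedge products of the $w_i=(\sigma_i,\nabla\sigma_i,0)$. These correspond to the $\alpha_I$. Together with Proposition~\ref{converse}, this proves (B).
\end{proof}

The two types overlap, for instance in $\CP^{2r+1}$. By Pilca's theorem, a compact simply connected manifold as above is of type (A) exactly when $S$ is constant. The general bound $\binom m{r-1}+\binom mr+\binom m{r+1}$ for $\dim\kts(r)$ in \cite[Corollary 4.1]{pilca} can now be replaced by one that does not depend on $m$.

\begin{Corollary}\label{dim}
Under the hypotheses of Theorem~\ref{main}, $\dim\kts(r)\leq\binom{2r+2}{r+1}$. If $S$ is not constant, then $\dim\kts(r)\leq\binom{2r+1}{r+1}$. No other degree $r'$ with $0<r'\leq\frac m2$ carries non-parallel K\"ahlerian twistor spinors.
\end{Corollary}

\begin{proof}
The space $\kts(r)$ embeds in a fibre of $\Lambda^pW$. We have $k=2p$ in case I, where $S$ is constant, and $k<2p$ in case II. This gives the bounds.

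Let $r'$ be another such degree, and put $p'=r'+1$. If $r$ falls under case I, the only non-zero eigenvalue of $P$ is the constant $s/(2p-1)$. The equation $\psi=0$ for $r'$ shows that $s/(2p'-1)$ is an eigenvalue, so $p'=p$. The same applies with $r$ and $r'$ exchanged. If both fall under case II, then $K^{-1}$ is both a $2p$-th and a $2p'$-th power on $\tilde M$. The closure of a non-trivial $\C^*$-orbit in $\NN$ is a rational curve on which $\sigma_1$ has exactly one zero, which is simple. So $K^{-1}$ has degree $2p$ on it, and $p'$ divides $p$. By symmetry, $p'=p$.
\end{proof}

\section{Manifolds of Non-Constant Scalar Curvature}\label{secex}

\subsection{Compact Examples}

Projective bundles are bundles of lines.

\begin{Proposition}\label{calabi}
Let $\nu\geq2$. Let $X$ be a product of compact K\"ahler manifolds $(X_j,\omega_j)$ of dimensions $d_j$, with Ricci forms $-(\nu-1)c_j\omega_j$ for constants $c_j>-1$. Let $H$ be a line bundle with $H^{\nu-1}=K_X$. Suppose that the coefficient of $t^{\nu-1}$ vanishes in
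\[
Q(t)=(1-t)^{\nu-2}\prod_j(1+c_jt)^{d_j}.
\]
Then $Y=\mathbb P(\OO\oplus H^{\oplus(\nu-1)})$ carries the structure of a model of weight $\nu$, with $0\leq t\leq1$ and
\[
|\partial t|^2=\Theta(t):=\frac{(\nu-1)\,t^\nu}{Q(t)}\int_t^1\frac{Q(x)}{x^\nu}\,dx .
\]
Moreover $Y_k=\mathbb P(\OO^{\oplus k}\oplus H^{\oplus(\nu-1)})$. The function $(t-\Theta)/t^2$ is non-constant unless all $c_j$ vanish.
\end{Proposition}

\begin{proof}
By hypothesis the integral contains no logarithm. So $\Theta$ is a rational function, smooth on $[0,1]$ and positive in the interior, with
\begin{equation}\label{ode}
\Theta(0)=\Theta(1)=0,\quad \Theta'(0)=1,\quad \Theta'(1)=-1,\quad (t^{-\nu}Q\Theta)'=(1-\nu)t^{-\nu}Q .
\end{equation}
Give $H$ the metric induced from $K_X$, and let $E=H^{\oplus(\nu-1)}$. The complement of the zero section of $E$ is a $\C^*$-bundle over $X\times\CP^{\nu-2}$. On it, the function $y(e)=-\log|e|^2$ satisfies $\ddb y=\sum c_j\omega_j-\omega_{FS}$. Define $t:\mathbb R\to(0,1)$ and $\Psi$ by $dt/dy=\Theta(t)$ and $d\Psi/dy=t$. Then
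\[
\omega=\sum\omega_j+\omega_{FS}+\ddb\Psi=\sum(1+c_jt)\omega_j+(1-t)\omega_{FS}+\Theta\,i\partial y\wedge\bar\partial y
\]
is a K\"ahler form. The function $t$ is a Killing potential for the rotation of the fibres, and $|\partial t|^2=\Theta$.

As $\Theta'(0)=1$, the functions $t$ and $\Psi$ are smooth in the variable $e^y$, with positive derivative at $0$. So $\omega$ extends as a K\"ahler form across the divisor at infinity $N$, where $t$ has weight $1$. As $\Theta'(1)=-1$, the function $\Psi-y$ is smooth in $e^{-y}$, with positive derivative at $0$. So $\omega=\sum(1+c_j)\omega_j+\ddb(\Psi-y)$ extends as a K\"ahler form across the zero section.

The Ricci form of $\omega$ is
\[
(\nu-1)\Big(\omega_{FS}-\sum c_j\omega_j\Big)-\ddb\log(Q\Theta)=-\ddb\log\big(e^{(\nu-1)y}Q\Theta\big).
\]
By \eqref{ode}, $e^{(\nu-1)y}Q\Theta\,t^{-\nu}$ is constant, which proves (ii). The description of $Y_k$ follows from its definition. If $(t-\Theta)/t^2$ is constant, then $\Theta=t(1-t)$, and \eqref{ode} gives $Q=(1-t)^{\nu-2}$.
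\end{proof}

\begin{Theorem}\label{examples}
Let $r\geq1$ and $d\geq2$. Let $X\subset\CP^{d+1}$ be a smooth hypersurface of degree $d+4$, and let $H$ be its hyperplane bundle. Then
\[
M=\mathbb P(\OO^{\oplus2r}\oplus H\oplus H)\longrightarrow X
\]
is a compact simply connected spin manifold of dimension $2r+1+d$. It has a K\"ahler metric of non-constant scalar curvature with non-parallel K\"ahlerian twistor spinors in $\Sigma_rM$. It is not biholomorphic to a manifold of type {\rm(A)}.
\end{Theorem}

\begin{proof}
The hypersurface $X$ is simply connected by the Lefschetz theorem, and $K_X=H^2$ is ample. By the Aubin--Yau theorem, $X$ has a K\"ahler--Einstein metric, which we scale so that $c=\frac2{d-1}$ for $\nu=3$. The coefficient of $t^2$ in $(1-t)(1+ct)^d$ is $\binom d2c^2-dc=0$. Now apply Propositions~\ref{calabi} and~\ref{converse} with $k=2r\geq r+1$.

On $X\times\{\mathrm{pt}\}\subset N=X\times\CP^1$, the bundle $K_M^{-1}=\OO(2p)$ restricts to the negative bundle $H^{-2p}$. This cannot happen in type (A), where the Ricci form is non-negative.
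\end{proof}

\begin{Example}
For $d=2$, the base $X$ is a sextic surface, and
\[
\Theta=\frac{t(1-t)(1+8t)}{(1+2t)^2},\qquad S=12(r+1)(2r+1)\,\frac{4t-1}{(1+2t)^2}.
\]
For $r=1$ this is a $\CP^3$-bundle of complex dimension $5$, with the spinor $\sigma_1\nabla\sigma_2-\sigma_2\nabla\sigma_1$.
\end{Example}

\begin{Example}
Positivity of $S$ does not force constancy either. Take $\nu=3$ and the base $\CP^1\times X$, with $X$ as in Theorem~\ref{examples}. Let $c_2=b>0$ be small, and let $c_1=-a$, where
\[
a=\frac{db-\binom d2b^2}{1-db}.
\]
Then $Q=(1-t)(1-at)(1+bt)^d$ has no term in $t^2$, and $Q'<0$ on $[0,1]$. The integral formula gives $\Theta<t$ on $(0,1]$, and $(t-\Theta)/t^2$ tends to $-Q'(0)>0$ as $t\to0$. So $Y_{2r}$ has positive, non-constant scalar curvature.
\end{Example}

\begin{Example}
Take $\nu=2$, the same base, and $c_1=-dc_2$ with $c_2>0$ small. Then $Y_{2r+1}$ has non-constant scalar curvature and attains the second bound of Corollary~\ref{dim}. The first bound is attained by $\CP^{2r+1}$, through the forms \eqref{alphaI} built from all $2r+2$ homogeneous coordinates.
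\end{Example}

\subsection{The Dimensions $2r+1$ and $2r+2$}

\begin{Theorem}\label{low}
Let $M$ be a compact simply connected K\"ahler spin manifold with a non-parallel element of $\kts(r)$, where $0<r<\frac m2$. Then $m\neq2r+2$. If $m=2r+1$, then $M$ is a limiting manifold or is biholomorphic to $\CP^m$. It is a limiting manifold whenever $\dim\kts(r)\geq\binom{2r}{r+1}$, and in particular whenever $r=1$.
\end{Theorem}

\begin{proof}
Let $m\leq2r+2$. In type (A), $M_1$ is a point, since there is no compact simply connected flat curve. So assume that $M=Y_k$, and put $n=\dim Y=m-k+1$. Then $n-\nu=m-2r-2\leq0$.

The volume form of $Y_k$ contains the factor $t^{k-1}$, so $\Delta_Mt=\Delta_Yt+(k-1)|\partial t|^2/t$. By Lemma~\ref{pot}(2),
\begin{equation}\label{lapY}
\Delta_Yt=1-\nu+\nu|\partial t|^2/t .
\end{equation}
At the lowest positive critical level of $t$ on $Y$, the $n$ weights are thus integers $\geq-1$ with sum $1-\nu$. If one of them were positive, the sum would be at least $2-n>1-\nu$. So this level is the maximum. It is attained along a submanifold $Z$ of codimension $\nu-1$, whose normal weights are all $-1$.

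Consequently $Y\setminus N$ is the normal bundle $E$ of $Z$, and $\NN$ is the dual of the tautological bundle of $N=\mathbb P(E)$. Hence
\[
M=\mathbb P(\OO^{\oplus k}\oplus E)\longrightarrow Z,\qquad \dim Z=m-2r-1 .
\]
For $m=2r+1$ this says that $M$ is biholomorphic to $\CP^m$.

\smallskip

{\it The case $m=2r+2$.} Here $n=\nu$, and $Z=\CP^1$ because $M$ is simply connected. The bundle $K_M=\OO(-2p)$ is trivial along $Z$, where $\sigma_1\neq0$. The normal bundle of $Z$ in $M$ is $E\oplus\OO^{\oplus(k-1)}$. So $\deg E=-2$, and $\int_Nc_1(\NN)^{n-1}=2$.

Let $f_0(t)\,dt$ and $f_1(t)\,dt$ be the push-forwards under $t$ of the measures $\mathrm{vol}_Y$ and $|\partial t|^2\,\mathrm{vol}_Y$. Both densities are smooth up to $t=0$, as one sees in the coordinates $(x,z)$. Integration by parts turns \eqref{lapY} into
\[
f_1'-\nu f_1/t=(1-\nu)f_0 .
\]
The coefficient of $t^{\nu-1}$ on the left is zero, so it is zero in $f_0$. By the Duistermaat--Heckman theorem \cite{dh}, $f_0$ is a positive multiple of $\int_N([\omega]-2\pi t\,c_1(\NN))^{n-1}$. Its coefficient of $t^{n-1}=t^{\nu-1}$ is not zero, a contradiction.

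\smallskip

{\it The metric for $m=2r+1$.} The hypothesis on $\dim\kts(r)$ means that $k\geq2r$. Replace $W$ by the span of $w_1,\dots,w_{2r}$. Case II of the proof of Theorem~\ref{main} applies to this subbundle, and $N$ is now a line in $\CP^m$. Note that $\tr B=(2p-1-m)\lambda=0$.

Pairing $B_{ab}\mu_b=\lambda_a\sigma$ with $\sigma$ gives $B_{ab}t_b=t\lambda_a$. We apply $\nabla_{\bar a}$ and use
\[
\nabla_{\bar a}B_{ab}=2r\lambda_{\bar b},\qquad t_{b\bar a}=\la\mu_b,\mu_a\ra-tF_{ba},\qquad B_{ab}\la\mu_b,\mu_a\ra=\lambda_at_{\bar a}.
\]
The function $\xi\lambda$ is real, because $\lambda$ is invariant under isometries. We obtain
\begin{equation}\label{super}
\Delta\lambda-\frac{2r}{t}\,\xi\lambda=-|B|^2 .
\end{equation}

By $\mathrm U(2r)$-invariance, $\lambda=\lambda_0(x)+\lambda_1(x)t+O(t^2)$ near $N$. On $N$ we have $\Delta\lambda=\Delta_N\lambda_0+2r\lambda_1$, while $\xi\lambda/t$ tends to $\lambda_1$. So \eqref{super} gives $\Delta_N\lambda_0=-|B|^2$ on $N$. Hence $\lambda_0$ is constant and $B=0$ along $N$. The minimum principle, applied to \eqref{super} on $M\setminus N$, now gives $\lambda\geq\lambda_0$.

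On the line $N$, the curvature form of $\OO(1)$ equals $\lambda_0\omega$. Since $b_2(M)=1$, the two forms are cohomologous on $M$. As $\tr F=m\lambda$, the mean value of $\lambda$ is $\lambda_0$. So $\lambda$ is constant, and $B=0$ by \eqref{super}. The metric is therefore K\"ahler--Einstein, and $M$ is a limiting manifold.
\end{proof}

\begin{Corollary}
Let $m\geq2$. The following statement holds if and only if $m\leq4$: every compact simply connected K\"ahler spin manifold of complex dimension $m$ with a non-parallel K\"ahlerian twistor spinor in some $\Sigma_rM$, $0<r<m$, has constant scalar curvature.
\end{Corollary}

\begin{proof}
For $m\leq4$, Theorems~\ref{middle} and~\ref{low} leave only the limiting manifolds of dimension $3$. For $m\geq5$, use Theorem~\ref{examples} with $r=1$.
\end{proof}

\end{document}
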